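# Dense Self-Assembly of Computably Enumerable Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Winfree's Tile Assembly Model, a set $A$ of positive integers can be displayed by black tiles at the points $(f(n),0)$, $n\in A$. Lathrop, Lutz, Patitz, and Summers showed that one roughly quadratic function $f$ serves for every computably enumerable $A$. It has been open whether a linear $f$ can serve, and their construction was conjectured to be effectively optimal. Here we show that the least possible growth rate is $n(\log n)^{1/2+o(1)}$. Every $f$ that serves is $\Omega(n\sqrt{\log n})$, and some $f$ that serves is $O(n\sqrt{\log n\log\log n})$. For convex $f$ the answer is exactly $\Theta(n\log n)$. To prove the lower bounds we show that planarity reduces the number of window movies from factorial to exponential. This also determines the tile complexity of thin rectangles up to a constant factor.

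## 1 Introduction

The Tile Assembly Model (TAM) of Winfree [11] describes the growth of DNA crystals. Square tiles attach one at a time to a seed whenever they bind strongly enough to the tiles already present. A set *weakly self-assembles* if, in whatever order the tiles attach, the tiles of certain "black" types end up at exactly its points. The model is Turing universal. However, a tile never moves, so a computation that finishes late may find that the place reserved for its answer can no longer be reached.

This paper concerns the amount of room that late answers need. Patitz and Summers [8] showed that $A\times\{0\}$ weakly self-assembles for every decidable $A$. For computably enumerable (c.e.) sets, infinitely many answers may be outstanding forever. Lathrop, Lutz, Patitz, and Summers [4] handled this by spreading the answers out. They gave a roughly quadratic $f$ such that $\{(f(n),0)\mid n\in A\}$ weakly self-assembles for every c.e. $A$. The survey [7, Open Problem 4.11], which attributes the question to [4], asks whether this holds for any $f(n)=O(n)$. It conjectures that the answer is no and that the quadratic construction is effectively optimal. We know of no later progress on either bound.

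Our approach has parallels in the work of Lutz and Shutters [5] on approximating the Sierpinski triangle. They observed that what grows beyond a narrow connection can be regrown at any other connection that looks the same, and they applied this obstruction in many disjoint places. They then supplied the missing bandwidth by adding communication fibers around the target without disturbing it. Their fibers find their way by being blocked by tiles that are certain to be there first. Our fibers use such blocking at concave corners. Our narrow connections are the gaps between points whose answers are still outstanding.

Our first main theorem confirms the first half of the conjecture. If every c.e. set self-assembles at the spacing $f$, then $f(n)=\Omega(n\sqrt{\log n})$, and $f(n)=\Omega(n\log n)$ if $f$ is convex. This holds at every temperature, and the systems need not be directed.

Our second main theorem refutes the second half. A convex $f(n)=O(n\log n)$ suffices, which is optimal. Uneven spacing does strictly better, and achieves $f(n)=O(n\sqrt{\log n\log\log n})$. A factor of $\sqrt{\log\log n}$ remains between our bounds for general $f$.

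The standard tool for regrowing part of an assembly is the window movie lemma of Meunier, Patitz, Summers, Theyssier, Winslow, and Woods [6]. It must keep track of the order in which tiles arrive along a cut, which costs a factorial. Furcy, Summers, and Wendlandt [3] removed this cost at temperature 1 by counting the ways in which a single path can cross the cut. We extend their count to all temperatures. As a by-product we close the factor-$k$ gap that Aggarwal et al. [1] left in the tile complexity of thin $k\times N$ rectangles.

## 2 Preliminaries

### 2.1 Notation and Terminology

A *cell* is a point of $\mathbb Z^2$, and an *edge* joins two cells at distance 1. Walks, paths, and components refer to these edges, whether or not tiles bind across them. We write $\Lambda(R)$ for the square $[-R,R]^2$. Logarithms are to base 2.

We use one classical fact about drawings.

**Theorem 2.1** (Hanani and Tutte [10]). *In every drawing of $K_{3,3}$ in general position in the plane, some two edges with no common endpoint cross an odd number of times.*

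### 2.2 The Tile Assembly Model

A *tile type* has on each side a *glue*, which has a label and a nonnegative integer strength. Abutting equal glues bind with that strength. A *tile assembly system* (TAS) $\mathcal T=(T,\sigma,\tau)$ consists of a finite set of tile types, a finite connected seed assembly, and a temperature $\tau\ge1$.

A tile may attach at a vacant cell if it binds to its neighbors with total strength at least $\tau$. An *assembly sequence* is a sequence of attachments starting from $\sigma$, and its result is *producible*. A producible assembly is *terminal* if no tile can attach to it. Every finite producible assembly extends to a terminal one. The system is *directed* if it has only one terminal assembly.

A set $X$ *weakly self-assembles* in $\mathcal T$ if there is a set $B\subseteq T$ of *black* types such that every terminal assembly has black tiles exactly on $X$. It *strictly self-assembles* if every terminal assembly has domain $X$.

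### 2.3 Spacings

A *spacing* is a computable, strictly increasing function $f:\mathbb Z^+\to\mathbb Z^+$. It is *convex* if the gaps $f(n+1)-f(n)$ are nondecreasing. For $A\subseteq\mathbb Z^+$, let
$$X_f(A)=\{(f(n),0)\mid n\in A\}.$$
If $X_f(A)$ weakly self-assembles, then $A$ is c.e. We call $f$ *universal* if the converse holds for every $A$.

**Theorem 2.2** (Lathrop, Lutz, Patitz, and Summers [4]). *There is a universal spacing $f(n)=\Theta(n^2)$.*

## 3 Planar Assembly Sequences

A *frame of length $w$* is a translate of $\{1,\dots,w\}\times\{0,1\}$. Its cells can be filled in $(2w)!$ orders. We show that exponentially many orders are enough.

**Lemma 3.1.** *There are an absolute constant $C_0$ and, for each $w\ge1$, a set $O_w$ of at most $C_0^w$ sequences of cells with the following property. Every finite producible assembly $\alpha$ of every TAS has an assembly sequence that fills the occupied cells of each frame of length $w$ disjoint from the seed in an order that, up to translation, lies in $O_w$.*

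*Proof.* Take any assembly sequence for $\alpha$. List the seed tiles first, so that each one after the first, $o$, is adjacent to an earlier one. Direct every edge of $\operatorname{dom}\alpha$ from its earlier end to its later end. The resulting graph is acyclic, and every vertex is reachable from $o$. Any topological order of it, with the seed moved to the front, is again an assembly sequence, because each tile has the same earlier neighbors as before.

Run a depth-first search from $o$. At each vertex, try the outgoing edges in clockwise order, starting from the edge to its parent. The reverse of the order in which vertices are finished is a topological order. This is the sequence we choose.

The search follows a simple closed curve $\Gamma$ that runs closely around the search tree. A vertex is finished when $\Gamma$ leaves it for its parent.

Enclose a frame in the rectangle whose boundary bisects the $2w+4$ edges leaving the frame. There are $5w+2$ edges with an end in the frame. For each, record whether it is a tree edge and, if so, its direction. This determines the directed arcs of $\Gamma$ inside the rectangle, and where on them the frame's vertices are finished.

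Outside the rectangle, $\Gamma$ consists of at most $2w+4$ disjoint arcs. They form a noncrossing matching of known boundary points, so there are at most $4^{2w+4}$ possibilities. Finally, record which outer arc contains the start of $\Gamma$. These data determine the order on the frame, and they take at most $3^{5w+2}4^{2w+4}(2w+4)$ values. ∎

Aggarwal et al. [1] proved that a thin $k\times N$ rectangle, meaning one with $k<\log N/(\log\log N-\log\log\log N)$, needs $\Omega(N^{1/k}/k)$ tile types, and that $O(N^{1/k}+k)$ suffice at temperature 2. In this range $k=O(N^{1/k})$, so the next theorem shows that their upper bound is optimal. The case $\tau=1$ is in [3].

**Theorem 3.2.** *If a $k\times N$ rectangle strictly self-assembles in $(T,\sigma,\tau)$ from a single seed tile, then $|T|\ge N^{1/k}/(10C_0)$.*

*Proof.* Let the rectangle have $N$ rows, and order a terminal assembly by Lemma 3.1. On one side of the seed, say above it, there are at least $(N-3)/2$ pairs of consecutive rows. For each pair, record the order of its cells and the glue, if any, that binds across each of its $k$ vertical edges.

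Suppose that two pairs have the same record. Keep everything below the upper cut, and put on top of it a translate of everything above the lower cut. As in [6], interleave the two sequences so as to preserve the recorded order. Every tile finds the bonds that it used originally, so an assembly with more than $N$ rows is producible. This is impossible. Hence $(N-3)/2\le C_0^k(|T|+1)^k$, and so $N\le5(2C_0|T|)^k$. ∎

## 4 Limitations on the Spacing

In this section we prove our first main theorem. We will enumerate points so late that each one forces new growth far from the origin. Growth that lies beyond a narrow gap can be replaced by smaller growth, so the far growth must be reachable without effectively passing through any gap. Planarity then limits how many points it can serve.

Fix a TAS $\mathcal T$ and a set of black types. A finite assembly $\alpha$ *captures* a cell $q$ if $q\in\operatorname{dom}\alpha$ or $q$ lies in a finite component of $\mathbb Z^2\setminus\operatorname{dom}\alpha$.

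Let $Q$ be a finite set of cells on the $x$-axis, east of the seed. The *window* between consecutive points $(a,0)$ and $(b,0)$ of $Q$ is the set of edges $\{(u,0),(u,1)\}$ with $a<u<b$. Their ends form its frame.

Take the free group with one generator for each window. The *label* of a walk is the product, in order, of $g$ for each upward step in the window of $g$, and $g^{-1}$ for each downward step in it. Labels are a way of unrolling the plane. Becker, Hader, and Patitz [2] also let assemblies leave the plane, for a different purpose.

**Lemma 4.1.** *If $\alpha$ captures no point of $Q$, then every closed walk in $\operatorname{dom}\alpha$ has label $1$.*

*Proof.* It suffices to consider a simple cycle. No point of $Q$ lies on or inside it. Its label is therefore a product of conjugates of labels of unit squares with no corner in $Q$. Such a square has either no window edge or two edges of one window, traversed in opposite directions. ∎

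For such an $\alpha$, all walks in $\operatorname{dom}\alpha$ from the seed to a cell $v$ have the same label, which we denote by $\lambda(v)$.

We next describe what can grow from a window. Consider the window between $(0,0)$ and $(w+1,0)$. A *scene of length $w$* is a finite sequence of tile placements at distinct cells, each marked *own* or *given*, with two properties.

1. Given tiles lie in the frame.
2. Each own tile binds with total strength at least $\tau$ to earlier own tiles and, across edges of the window, to earlier given tiles.

The *record* of a scene is its subsequence of marked placements in the frame. A scene *has type* $(w,\omega,z)$ if its length is $w$, its record is $\omega$, and either $z=*$ or it has a black own tile at $(z,0)$.

Let $\Theta_s$ be the set of types in which $1\le w\le s$, the cells of $\omega$ are ordered as in a member of $O_w$, and $z=*$ or $|z|\le4s^2$. Then
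$$|\Theta_s|\le s\,C_0^s\,(2|T|)^{2s}(8s^2+2)\le C^s \tag{4.1}$$
for an integer $C$ computable from $|T|$. Let $\rho(\theta)$ be the least $R$ such that some scene of type $\theta$ lies in $\Lambda(R)$, or $\infty$ if there is no such scene.

**Lemma 4.2.** *Let $p$ be a cell on the axis. Suppose that the windows of $Q$ have length at most $s$, that $Q\cup\{p\}$ has diameter at most $4s^2$, and that $Q$, $p$, and the seed lie in $\Lambda(R/2)$. Let $R'\ge R$, and assume the following.*

*(a) No producible assembly in $\Lambda(R')$ captures a point of $Q$.*

*(b) No $\theta\in\Theta_s$ has $R/2<\rho(\theta)\le2R'$.*

*(c) No producible assembly in $\Lambda(R)$ has a black tile at $p$.*

*Then every producible assembly in $\Lambda(R')$ with a black tile at $p$ has a tile outside $\Lambda(R)$ with label $1$.*

*Proof.* Call a tile *far* if it is outside $\Lambda(R)$. Let $\alpha$ be a counterexample with as few far tiles as possible. By (c) it has at least one. We construct a counterexample with fewer.

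Choose a generator $g$ that occurs in the reduced label of a far tile. Among the far tiles, choose $e$ whose reduced label has the most letters $g^{\pm1}$. Let $c$ be the prefix of $\lambda(e)$ that ends with its last such letter. Let $W$ be the window of $g$, let $H$ be the subgroup generated by the other generators, and put
$$Y=\{v\in\operatorname{dom}\alpha\mid\lambda(v)\in cH\}.$$
Then $e\in Y$, and $Y$ contains no seed tile. The label of an edge lies in $H$ exactly when the edge is not in $W$. Hence every edge of $\operatorname{dom}\alpha$ with exactly one end in $Y$ belongs to $W$, and no edge of $W$ has both ends in $Y$.

Order $\alpha$ by Lemma 3.1. Mark the placements in $Y$ as own, and the other placements in the frame of $W$ as given. They form a translate of a scene. Let $\theta\in\Theta_s$ be its type, where $z$ records the position of $p$ if $p\in Y$, and $z=*$ otherwise. Since $\rho(\theta)\le2R'$, condition (b) gives $\rho(\theta)\le R/2$. So there is a scene of type $\theta$ that lies in $\Lambda(R)$ when translated to $W$.

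Call the own tiles of this small scene *new*, and the tiles of $\alpha$ outside $Y$ *old*. Within the frame, the new tiles are exactly the tiles of $Y$. Since the records agree, we can interleave the old and new placements in a way that respects both the order of $\alpha$ and the order of the small scene.

Call an edge *proper* if it joins two old tiles, joins two new tiles, or belongs to $W$. In the interleaved sequence every tile after the seed binds with sufficient strength across proper edges. We must show that old and new tiles do not collide. We first note the following.

(†) *A walk along proper edges that starts at a new tile has its label in $H$ if and only if it ends at a new tile.*

Indeed, an edge between two new tiles is not in $W$, so its label is in $H$. Each maximal stretch of old tiles is entered from a frame cell of $Y$. Together with its entering edge and its leaving edge, if it has one, the stretch is a walk in $\operatorname{dom}\alpha$. Its label is in $H$ if it returns to $Y$, and is not in $H$ if it ends outside $Y$. This proves (†).

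We now show by induction that each initial part of the interleaved sequence is an assembly sequence whose result has only proper edges. Let the next placement be at $v$.

Suppose that $v$ is already occupied, necessarily by a tile of the other kind. Then $v$ is not in the frame. The placement binds to an earlier neighbor across a proper edge, so that neighbor is of its own kind. The edge between that neighbor and the occupant of $v$ is then improper, contrary to the induction hypothesis.

So $v$ is vacant and the tile attaches. The result is producible, lies in $\Lambda(R')$, and is connected by proper edges. An improper edge would join a new tile to an old one and have its label in $H$. By (†) it would complete a closed walk whose label is not in $H$. This contradicts (a) and Lemma 4.1, and the induction is complete.

The resulting assembly $\alpha'$ has a black tile at $p$. It has fewer far tiles than $\alpha$, since $e$ is gone and no new tile is far.

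Let $v$ be a far tile of $\alpha'$, and take a proper path to it from the seed. If the path meets no new tile, its label is $\lambda(v)\ne1$, where $\lambda$ still refers to $\alpha$. Otherwise its first and last new cells $y$ and $y'$ lie in $Y$, and by (†) its label lies in
$$\lambda(y)\,H\,\lambda(y')^{-1}\lambda(v)=cHc^{-1}\lambda(v).$$
If this label were $1$, then $\lambda(v)$ would be a nontrivial element of $cHc^{-1}$. Its reduced form would have twice as many letters $g^{\pm1}$ as $c$, contrary to the choice of $e$. Thus $\alpha'$ is a counterexample with fewer far tiles. ∎

We now turn to the planar obstruction. A *site* $x$ consists of three points $x_1,x_2,x_3$ on the axis, in order from west to east. Its *span* is the set of cells from $x_1$ to $x_3$. For $3\le d\le s$, a *$(d,s)$-cluster* consists of $4d$ sites with disjoint spans of at most $d$ cells each, such that the third points of consecutive sites are at distance at most $s$. Its diameter is at most $4s^2$.

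**Lemma 4.3.** *Let a $(d,s)$-cluster and a cell $o$ lie in $\Lambda(r_1-1)$, and let $r_1<r_2<r_3<r_4=\infty$. There is no family of pairwise disjoint paths $L_t(x)$, one for each site $x$ and each $t\in\{1,2,3\}$, with the following properties.*

*(1) $L_t(x)$ lies in $\Lambda(r_{t+1}-1)$ and joins $x_t$ to a cell $e_t(x)$ outside $\Lambda(r_t)$.*

*(2) For $t\le2$ there is a path $P_t(x)$ in $\Lambda(r_{t+1}-1)$ from $o$ to $e_t(x)$ that avoids every $L_{t'}(y)$ with $t'>t$. Between any two cluster points with subscripts greater than $t$, it uses an even number of the edges $\{(u,0),(u,1)\}$.*

*Proof.* Suppose that such paths exist, and call them *legs*. Join two sites if a leg of one meets the span of the other. Each span meets at most $d-3$ legs of other sites. Every subgraph of this graph therefore has a vertex of degree at most $2d-6$, so the graph can be colored with $2d-5$ colors. Since there are $4d$ sites, some three are pairwise unjoined. Discard the rest, and call one of the three $x^0$.

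Put $h_t=e_t(x^0)$. For each of the other two sites $x$, draw an arc $A_t(x)$ from $e_t(x)$ to $h_t$ in the annulus $r_t<\|\cdot\|_\infty<r_{t+1}$, in general position with respect to the legs.

For $t\le2$, consider the closed curve $\Gamma$ formed by $P_t(x)$, $A_t(x)$, and $P_t(x^0)$. Any two cluster points with subscripts greater than $t$ can be joined by going up half a unit, along the line $y=1/2$, and down again. By (2), $\Gamma$ crosses this route an even number of times. So the winding numbers of $\Gamma$ about all these points have the same parity. By adding a turn around the annulus to $A_t(x)$ if necessary, we make them all even.

A leg with subscript greater than $t$ runs from one of these points to the outside of $\Lambda(r_{t+1})$, so it crosses $\Gamma$ an even number of times. It avoids $P_t(x)$ and $P_t(x^0)$. Hence it crosses $A_t(x)$ an even number of times.

Now draw $K_{3,3}$, with the first points of the three sites on one side and $h_1,h_2,h_3$ on the other. The edge from $x_1$ to $h_t$ runs along the axis to $x_t$, then along $L_t(x)$, and then along $A_t(x)$ if $x\ne x^0$.

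Consider the edges for $(x,t)$ and $(y,t')$, where $x\ne y$ and $t<t'$. Their legs are disjoint. The axis part of each avoids the other edge. The arc $A_{t'}(y)$ lies outside $\Lambda(r_{t'})$, which contains the whole of the first edge. So the two edges meet only where $L_{t'}(y)$ crosses $A_t(x)$, which happens an even number of times. A small perturbation into general position preserves these parities, and contradicts Theorem 2.1. ∎

The next lemma defeats a single system.

**Lemma 4.4.** *Given $\mathcal T$, its black types, and $C^s+1$ disjoint $(d,s)$-clusters east of the seed, one can effectively enumerate a subset $E$ of the set $P$ of their points such that no set $X$ with $X\cap P=E$ weakly self-assembles in $\mathcal T$ with these black types.*

*Proof.* List $P$ as $p_1,p_2,\dots$, one cluster after another. Within a cluster use three *rounds*, where round $t$ lists the points $x_t$. Choose $R_0$ so that $P$ and the seed lie in $\Lambda(R_0)$, and let $\beta_0=\sigma$. Stage $i$ of the enumeration is as follows.

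1. Choose $R_i\ge4R_{i-1}$ such that $\beta_{i-1}$ lies in $\Lambda(R_i-1)$.
2. Test whether some producible assembly in $\Lambda(R_i)$ captures one of $p_i,p_{i+1},\dots$. This is a finite search.
3. If some such assembly captures such a point $q$, and $q$ is vacant, attach tiles in the finite component of $q$ until no more can attach there. The contents of $q$ can now never change. Put $q$ into $E$ if and only if it does not hold a black tile, and stop.
4. Otherwise put $p_i$ into $E$, and search for a finite extension $\beta_i$ of $\beta_{i-1}$ with a black tile at $p_i$.

Suppose that $X$ weakly self-assembles and $X\cap P=E$. Then step 3 never occurs, since it would give a terminal assembly that is wrong at $q$. Every search in step 4 succeeds. So all stages are completed and every test is negative.

Assign to the cluster with stages $i_0,\dots,i_1$ the interval $(R_{i_0}/2,\,2R_{i_1}]$. These intervals are disjoint. By (4.1), one of them contains no value $\rho(\theta)$ with $\theta\in\Theta_s$. Fix that cluster, and let $r_t$ be the radius $R_i$ at the first stage of its round $t$.

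Consider a stage $i$ of this cluster, and an assembly sequence for $\beta_i$ that first builds $\beta_{i-1}$. Let $\alpha$ consist of the seed and every tile from which $p_i$ can be reached by a path of successively later tiles. It is producible and has a black tile at $p_i$. The test at stage $i$ shows that it has a tile $e$ outside $\Lambda(R_i)$.

In rounds 1 and 2 we choose $e$ more carefully. Let $Q$ be the set of points of the cluster that are listed after $p_i$. It contains all the third points, so its windows have length at most $s$. Apply Lemma 4.2 with $p=p_i$, $R=R_i$, and $R'=R_{i+1}$. Conditions (a) and (c) hold by the tests at stages $i+1$ and $i$, and (b) holds by the choice of cluster. So we may take $\lambda(e)=1$.

Let the leg of $p_i$ be a path of successively later tiles from $e$ to $p_i$. Since $e$ is not in $\beta_{i-1}$, the leg lies in $\operatorname{dom}\beta_i\setminus\operatorname{dom}\beta_{i-1}$. The legs are therefore disjoint, and they satisfy condition (1) of Lemma 4.3.

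In rounds 1 and 2, take a path in $\operatorname{dom}\alpha$ from a fixed seed cell $o$ to $e$. It avoids $Q$ and all later legs. Its label is $1$, so it uses each window an even number of times. Thus condition (2) also holds, which contradicts Lemma 4.3. ∎

It remains to find clusters in a spacing that grows too slowly.

**Theorem 4.5.** *Every universal spacing $f$ satisfies*

*(1) $f(n)=\Omega(n\sqrt{\log n})$, and*

*(2) $\max_{k<n}\bigl(f(k+1)-f(k)\bigr)=\Omega(\log n)$.*

*In particular, no universal spacing is $O(n)$, and every convex universal spacing is $\Omega(n\log n)$.*

*Proof.* Suppose that (1) or (2) fails. We claim that for every $C$ there are, arbitrarily far east, more than $C^s$ disjoint $(d,s)$-clusters of points $(f(n),0)$, for some $d$ and $s$.

If (1) fails, then for each $\varepsilon>0$ there are arbitrarily large $N$ with $\mu=\lceil f(N)/N\rceil\le\varepsilon\sqrt{\log N}$. Put $d=25\mu$ and $s=4d^2$. From the points with $N/2<n\le N$, form at least $N/(50d)$ disjoint groups of $8d$ consecutive triples. The diameters of the groups sum to at most $\mu N$, so at least half of them have diameter at most $100\mu d=s$. In such a group at most $4d$ triples have diameter $d$ or more, so the group contains a $(d,s)$-cluster. This gives at least $N/(100d)$ clusters, while $C^s\le\sqrt N$ if $\varepsilon$ is small.

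If (2) fails, then there are arbitrarily large $N$ for which the largest gap $\mu$ among the first $N$ points is at most $\varepsilon\log N$. Put $d=s=3\mu$. Any $12d$ consecutive points among these form a cluster. This gives at least $N/(25d)$ disjoint clusters with $n>N/2$, and again $C^s\le\sqrt N$ if $\varepsilon$ is small. The claim follows.

Now list all pairs consisting of a TAS and a set of black types. For each pair in turn, search for the clusters required by Lemma 4.4, east of its seed and of all clusters chosen earlier. Run all the resulting enumerations in parallel, and let $A$ be the set of $n$ such that $(f(n),0)$ is enumerated. Then $A$ is c.e., and $X_f(A)$ weakly self-assembles in no system. So $f$ is not universal.

Finally, if $f$ is convex, then $f(2n)\ge n\max_{k<n}(f(k+1)-f(k))$. ∎

Monotonicity is not essential in (1). For any computable one-to-one $f$, sorting its first $N$ values gives the same bound on their maximum.

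## 5 Fibering the Axis in Place

In this section we prove our second main theorem. As in [4], a *planter* grows east below the axis and starts infinitely many computations, which we call *arms*.

An arm needs about $\log n$ columns to learn which answers it is responsible for. To share this cost, we let each arm serve $m$ points. It sends its answers along fibers of width one, which go around the points already served and pass below those still waiting. About $m\log m$ fibers are needed, so the cost per point is about $m\log m+(\log n)/m$. We choose $m$ to balance the two terms.

**The layout.** Divide the columns east of the origin into consecutive *blocks*, and group the blocks into *phases* $i\ge i_0$. Phase $i$ has parameters $b$ and $w$, for which we use one of two choices:
$$\text{(I)}\quad b=i,\ \ w=4^i i;\qquad\qquad\text{(II)}\quad b=0,\ \ w=2^i.$$
Put $m=2^b$, $\ell=2m(b+1)$, and $D=\ell+10$. The blocks of phase $i$ carry the numbers $j$ with $2^{w'}\le j<2^w$, where $w'$ is the value of $w$ for $i-1$.

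A block consists of a *field* of $w$ columns followed by $3D(m+1)$ further columns. Of the latter, those numbered $3D,6D,\dots,3Dm$ meet the axis in the block's *targets*, and the one numbered $3Dm+2D$ is its *end column*. Let $f(n)$ be the column of the $n$th target. We take $i_0$ large. In particular, every block number is at least 100 times the value of $D$ in the following phase.

**Observation 5.1.** *With choice (I), $f(n)=O(n\sqrt{\log n\log\log n})$. With choice (II), $f$ is convex and $f(n)=O(n\log n)$.*

*Proof.* If the $n$th target is in phase $i>i_0$, then $n\ge2^{w'-1}$ and $w\le8w'$. Hence $w=O(\log n)$. In (I), a block has length $O(mD)$ and contains $m$ targets, and $D=O(\sqrt{w\log w})$. In (II), the gaps are the block lengths $w+72$. ∎

Fix a c.e. set $A$. We describe a TAS $\mathcal T_A$ at temperature 2, specifying its glues by their roles. Each glue label includes the direction in which it is offered, so inputs and outputs cannot be confused.

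We use the standard zig-zag technique (see [9]). Rows are laid in alternating directions, each starting from a strength-2 glue on the last tile of the row before. Each row is computed from the previous one by a finite-state transducer, and may stop short of it or overhang it. Two rows can perform one step of a Turing machine, and can increment or compare binary numbers on other tracks.

**The planter.** A hard-coded column containing the seed starts a zig-zag machine turned on its side. This machine grows east forever, with its top tiles in row $-D$. Its tape holds a template with one symbol for each column of the current block. The template contains the bits of $j$ in the field, a *left marker* $D$ columns west of each target, a *right marker* in the column of each target, and an *end marker*.

Each pair of columns copies the next two symbols of the template to its top glues. At the end of a block, the machine increments $j$ and returns to the start of the template.

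Meanwhile a Turing machine on other tracks prepares the next phase's template, below the row where the top will then be. This takes time polynomial in $w$, while the phase lasts at least $2^{w-1}$ columns. When $j$ overflows, the planter lowers its top and changes templates.

**The arms.** Arm $j$ is a zig-zag machine that grows north from the field of block $j$ and reads $j$ from it. A *step* consists of a westward row and an eastward row. The arm counts its steps modulo $j$ and modulo $j+1$.

Every $j$ steps, the arm extends its west end by two cells. Every $j+1$ steps, it shifts its tape two cells west and withdraws its east end by two cells, leaving a *ledge*. An extension occurs before the first withdrawal and between any two withdrawals, and the two newest cells are kept free for the shift. The width of the arm tends to infinity.

On its remaining tracks, the arm runs a Turing machine, which pauses whenever it needs more room. The machine computes the indices $n$ of the block's targets and enumerates $A$. When one of these indices first appears, it queues $b+1$ messages, described below. If the queue is nonempty at a step congruent to $\lfloor j/2\rfloor$ modulo $j+1$, the arm sends one message.

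**The fibers.** The *wall* of a block is the exposed boundary that runs from the top row of its arm, down the east side, and along the floor to the end column. A *layer* is the path of vacant cells that touch the wall at a side or a corner.

A message consists of two layers. The outbound layer starts just east of the arm's top row and runs to the end marker. There a strength-2 glue starts the return layer, which runs back along the new wall. When the return layer reaches the top row, it starts the arm's next row. The arm thereby gains two blank cells at its east end and is flush with the return layer.

After $t$ layers, each side of the wall shows a strength-1 glue of *color* $t\bmod6$. This includes the sides of rows subsequently added to the arm. The glue also carries any marker at that place, and a flag if the next layer must round a convex corner immediately after it.

An ordinary tile of layer $t+1$ binds to two glues. One has color $t+1$, comes from the predecessor behind it, and carries a finite state. The other has color $t$ and comes from the wall, which is on the right of an outbound layer and on the left of a return layer. The tile offers a glue of color $t+1$ both ahead and on its side away from the wall. There are three cases.

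1. If the wall is straight, the successor attaches ahead. The side glue becomes part of the next wall.
2. At a concave corner, the cell ahead is blocked. The successor attaches to the side glue, with the new stretch of wall beside it.
3. If the flag is set, the glue ahead has strength 2. It attracts a corner tile, which turns toward the wall and presents wall glues on its two free sides, flagging the one that the next layer will meet first.

A layer can thus apply any finite-state transducer to the markers that it passes.

**The messages.** Return layers copy the markers. Outbound layers copy them too, but move each left marker two cells east. Left markers are either *active* or *inactive*, and all are initially active.

To serve a target, the arm computes its rank among the unserved targets of the block, counting from 0 in the west. The first $b$ messages carry the bits of this rank, least significant first. Each outbound layer numbers the active left markers $0,1,0,1,\dots$ and deactivates those whose number differs from its bit. After $b$ messages only the desired marker is active.

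The outbound layer of the last message reactivates all the other left markers. From the new position of the chosen marker through its right marker, it presents the base of a square in place of wall glues.

The square grows by the usual diagonal construction [9]. Its first row starts on the left marker. Each row grows in both directions from its diagonal tile, and the tile east of the diagonal starts the next row. The last row is the one whose diagonal tile is above the right marker. That tile is black, and no other tiles are black. The three free sides of the square show wall glues of the color of the layer on which it stands.

**Lemma 5.2.** *The parts described above do not overlap, the layers are induced paths, and the square built for the $n$th target has its black tile at $(f(n),0)$.*

*Proof.* A block has at most $m(b+1)$ messages, and so at most $\ell=D-10$ layers. Suppose that $r$ messages precede the one that builds the square. The base then lies in row $-D+2r+1$ and runs from column $f(n)-D+2r+2$ to column $f(n)$. The square has side $D-2r-1\ge11$, so its northeast corner is $(f(n),0)$.

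Each layer moves every stretch of wall outward by one cell. The markers and square of a target lie in its own column and the $D$ columns to its west. These ranges are $2D$ columns from one another, from the field, and from the end column. Hence facing stretches of wall stay more than 10 cells apart, and the markers of unserved targets stay on flat floor below the axis.

Ledges keep their width of 2. They rise by at most $\ell$ rows relative to one another, the floor, and the rows where messages start. They are initially at least $j-2$ rows from all of these. So every straight stretch of wall has length at least 2, and each layer is an induced path covered by the three cases above.

It remains to compare neighboring blocks. The east side of arm $j$ and the west side of arm $j+1$ both move two cells west every $j+1$ steps. They start $3D(m+1)$ columns apart. Layers reduce this distance by at most $\ell+2$, and a difference in starting heights reduces it by at most 4 more. Arm $j+1$ first moves west at a height of more than $j$ above the axis, which is above all the squares of block $j$ and the layers around them. ∎

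**Lemma 5.3.** *$\mathcal T_A$ is directed, and $X_f(A)$ weakly self-assembles in it.*

*Proof.* Let $\gamma$ be the intended assembly. We show by induction that each attachment places the tile of $\gamma$ at its cell, after its intended inputs.

The planter, arms, and squares use their own families of glues. Each of these glues is offered only to the cell meant to read it, and the inputs determine the tile. The same is true of the strength-2 glues in layers. It remains to consider ordinary layer tiles, which need two consecutive colors.

Suppose that a vacant cell belongs to layer $t+1$. Layer $t+2$ cannot begin until layer $t+1$ is complete. So the cell is offered only color $t$, by the wall, and color $t+1$, by its predecessor. These colors determine the direction of the layer. The predecessor determines the heading and state, and hence which wall glue is read. Only the intended tile can attach.

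Suppose that a vacant cell belongs to no layer. It is offered at most one color. Either it lies outside the last wall, or it is a blocked cell of a square or of the planter that has not yet been filled. No ordinary layer tile can attach there. In the second case the layer simply waits for the new stretch of wall.

Conversely, each tile of $\gamma$ can attach once its inputs are present. So $\gamma$ is the only terminal assembly. Every arm has unbounded time and space, and therefore serves exactly those of its targets whose indices lie in $A$. By Lemma 5.2, the black tiles of $\gamma$ occupy exactly $X_f(A)$. ∎

Since $f$ does not depend on $A$, Observation 5.1 and Lemma 5.3 give our second main theorem.

**Theorem 5.4.** *There are*

*(1) a universal spacing $f(n)=O(n\sqrt{\log n\log\log n})$, and*

*(2) a convex universal spacing $f(n)=O(n\log n)$.*

*In both cases, every c.e. set is displayed by a directed, singly seeded system at temperature 2.*

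By Theorem 4.5, part (2) is optimal up to a constant factor, and part (1) is optimal up to a factor of $O(\sqrt{\log\log n})$.

## 6 Open Questions

Our bounds for general spacings do not quite meet. The lower bound charges one cell each time a leg passes through a site, while the construction spends $\log m$ fibers to name a target. Is $n\sqrt{\log n\log\log n}$ the true growth rate?

Theorem 4.5 shows that universality depends on the arrangement of the gaps as well as on their average size. Is there a combinatorial characterization of the universal spacings?

Every step of our lower bound uses planarity. If tiles may occupy two parallel planes, fibers can cross. Does a linear spacing then suffice?
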